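\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\veps}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Cr}{\mathit{Cr}}

\begin{document}

\title{Exact bounds on epsilon processes by a single descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Arai's theorem that the length of the epsilon substitution
process for a theory T is calculable by recursion on the proof-theoretic ordinal of T.
Each stage of the process is given an ordinal, primitive recursively, and this ordinal
drops at every step.
\end{abstract}

In Hilbert's \emph{epsilon substitution method} a formula $\exists xF[x]$ is read as
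$F[\eps x.F]$. The non-finitary content of a proof is then concentrated in a finite
sequence $\Cr$ of closed \emph{critical formulas}, such as
\begin{equation}\label{eq:eps}
F[t]\to \eps x.F\not> t\ \land\ F[\eps x.F].
\end{equation}
One looks for values of the epsilon terms that make all of them true.
The \emph{H-process} $S^0,S^1,\ldots$ for $\Cr$ begins with default values and repairs one
false critical formula at each step. If it always reaches a solution, then the theory is
1-consistent.

Termination was proved by Ackermann \cite{Ack} for first order arithmetic PA, and by Arai
\cite{jh,id,Mahlo,idea,pi2} for jump hierarchies and inductive definitions.
For PA, ordinal recursive bounds also go back to \cite{Ack}; see further
\cite{TaitSub,Avigad,Moser}.

Let T be PA, a theory $(H)_\Lambda$ of the absolute jump hierarchy, or $\Phi$-FIX for
$\Phi=\Pi^0_1,\ [\Pi^0_1,\Pi^0_1],\ \Pi^0_2$. Write $|T|$ for its proof-theoretic ordinal.

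\begin{theorem}[Arai \cite{exact}]\label{th:main}
The length $H(\Cr)=\min\{n:S^n\text{ is a solution}\}$ of the H-process and the solution
$S^{H(\Cr)}$ are $|T|$-recursive functions of $\Cr$.
\end{theorem}

The obstacle is that the termination proofs in Ackermann's style select their descending
sequence by minimizing ranks over the infinite future of the process.
Arai overcomes it by introducing $p$-series, computing the longest $p$-series by a nested
ordinal recursion, and unnesting this recursion by a theorem of Tait \cite{nested}.
For infinite ranks he then bounds $p$ by a second ordinal recursion.

We avoid all of these steps by looking only at the past. Each stage is linked to the last
earlier stage whose rank is not greater than its own. A sum along these links gives a
primitive recursive sequence $\beta_n<|T|$ with $\beta_{n+1}<\beta_n$ whenever $S^n$ is not
a solution. The argument takes a few lines (Main Lemma \ref{lem:main}) and is the same for
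all the theories.

The ingredients have precedents. Apart from its last term, our sum is modelled on one in
\cite[Section 3.1]{exact}, which is shown there to decrease along the stages computed by the
nested recursion. The last term is the familiar device for ranking a tree in the
Kleene--Brouwer ordering. Towsner \cite[Section 6]{Towsner} uses a sum of this shape for a
modified process for PA. Our contribution is the observation that the two together decrease
at every step of the H-process itself.

For PA and $(H)_\Lambda$ we work from the definition of the process, and include in
Section \ref{sec:ack} a proof of the facts needed on Ackermann's ordinals.
For $\Phi$-FIX we take the processes and the ordinals of their sections from Arai's earlier
papers, as \cite{exact} does. The facts quoted are listed in Section \ref{sec:imp}.

\section{Arithmetic and jump hierarchies: Ackermann's ordinals}\label{sec:ack}

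In this section T is PA or $(H)_\Lambda$ with $\Lambda<\Gamma_0$. For PA put $\Lambda=0$ and
omit the predicates $H_s$ and $H_{<s}$. The material is due to Ackermann \cite{Ack} and Arai
\cite{jh,idea}; only the presentation is ours.

\subsection{The H-process}

Besides (\ref{eq:eps}), the theory $(H)_\Lambda$ has the critical formulas
\begin{equation}\label{eq:jump}
\begin{split}
s\le\Lambda&\to\bigl(t\in H_s\leftrightarrow
  \mathcal A(\eps x.\mathcal A(x,s,t,H_{<s}),s,t,H_{<s})\bigr),\\
s\le\Lambda&\to\bigl((s',t)\in H_{<s}\leftrightarrow s'<s\land t\in H_{s'}\bigr),
\end{split}
\end{equation}
where $\mathcal A$ is a fixed quantifier-free formula.

Call the closed epsilon terms and the closed atoms $t\in H_s$, $(s',t)\in H_{<s}$
\emph{basic}. Replacing the proper closed subexpressions of a basic expression by their
values turns it into a \emph{canonical} one. A \emph{substitution} $S$ is a finite set of
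entries $(e,v)$, which assign positive numbers to canonical terms and $\top$ to canonical
atoms. All other canonical expressions have the default value $0$ or $\bot$.
The value $|e|_S$ of a closed expression is computed from the inside out.
$S$ is a \emph{solution} if it makes every formula in $\Cr$ true, and is \emph{nonsolving}
otherwise.

Each canonical $e$ has an ordinal \emph{rank} $\rk(e)$. Ranks are defined so that the
following depend only on the entries of $S$ of rank below $\rk(e)$: if $e=\eps x.F$, the
truth values under $S$ of the instances $F[0],F[1],\ldots$; if $e$ is an atom, the truth value
of the corresponding right-hand side in (\ref{eq:jump}).

The process starts with $S^0=\emptyset$ and is constant once it reaches a solution.
If $S^n$ is nonsolving, a false formula in $\Cr$ is selected, by a rule which depends only on
the values of the basic subexpressions of $\Cr$.
\begin{itemize}
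\item If it is of the form (\ref{eq:eps}), then $e_n$ is the canonical form of $\eps x.F$
under $S^n$, and $v_n=|t|_{S^n}$.
\item If it is of the form (\ref{eq:jump}), then $e_n$ is the canonical form of the left-hand
side of the equivalence, and $v_n=\top$.
\end{itemize}
To obtain $S^{n+1}$, delete the entries of rank above $\rk(e_n)$ and give $e_n$ the value
$v_n$. The process is primitive recursive in $\Cr$ and $n$.

Let $r_n$ be the largest rank of an entry of $S^n$, with $r_0=0$. Thus $r_{n+1}=\rk(e_n)$.
From $\Cr$ one reads off a strict bound $R$ for all the $r_n$, with
$\Lambda\le R<\Lambda+\omega$. (In \cite{exact} it is $3\cdot\Lambda$ plus a natural number.)

Order the values by $1<_A2<_A\cdots<_A0$ and $\top<_A\bot$, so that the default comes last.
Let $\|v\|\le\omega$ be the position of $v$ in this ordering. Write $S\sqsubseteq S'$ if
$|e|_S\le_A|e|_{S'}$ for all canonical $e$. List the basic subexpressions of $\Cr$ as
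$c_1,\ldots,c_N$, each after its own subexpressions. The \emph{index} of stage $n$ is
\[
a_n=\sum_{i=1}^N(\omega+1)^{N-i}\cdot\bigl\||c_i|_{S^n}\bigr\|<\omega^\omega .
\]
So indices are ordered as the tuples of values are ordered lexicographically.

\begin{lemma}\label{lem:basic}
Let $S^m$ and $S^n$ be nonsolving.
\begin{enumerate}
\item\label{b1} $v_n<_A|e_n|_{S^n}$.
\item\label{b2} If $m\le n$ and $r_m\le r_i$ for $m<i\le n$, then $S^n\sqsubseteq S^m$.
\item\label{b3} If $S^n\sqsubseteq S^m$, then $a_n\le a_m$. If moreover $a_n=a_m$, then
$(e_n,v_n)=(e_m,v_m)$, $r_{n+1}=r_{m+1}$ and $S^{n+1}\sqsubseteq S^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b1}. Call an entry $(\eps x.G,v)$ \emph{correct} under $S$ if $G[v]\land\lnot G[0]$ is
true under $S$. Call an entry for an atom correct if its right-hand side is true.
We show by induction on $n$ that all entries of $S^n$ are correct under $S^n$, and obtain the
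claim on the way.

Suppose the selected formula is (\ref{eq:eps}). Let $e_n=\eps x.G$ and $u=|e_n|_{S^n}$.
As the formula is false, $G[v_n]$ is true, and either $u>v_n$ or $G[u]$ is false.
If $u=0$, this gives $\lnot G[0]$. If $u\ne0$, correctness gives $\lnot G[0]$ and $G[u]$, and
so $u>v_n$. In both cases $v_n\ne0$ and $v_n<_Au$.
If the selected formula is (\ref{eq:jump}), correctness forces its left-hand side to be false
and its right-hand side to be true.

In each case the claim holds and $(e_n,v_n)$ is correct under $S^n$. The entries of $S^{n+1}$
have rank at most $\rk(e_n)$, and nothing has changed below this rank. Hence they are correct
under $S^{n+1}$.

\ref{b2}. The entries of $S^m$ have rank at most $r_m$, so they are not deleted up to stage
$n$. By part \ref{b1} their values can only decrease. All other canonical expressions have
the largest value under $S^m$.

\ref{b3}. The first $c_i$ on which $S^n$ and $S^m$ disagree has the same canonical form under
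both, and therefore has the smaller value under $S^n$. If there is no such $c_i$, then the
same repair is made at both stages, and making the same repair preserves $\sqsubseteq$.
\end{proof}

\subsection{Sections and their ordinals}

\begin{definition}\label{df:section}
A \emph{series} is a nonempty interval $I=[m,k)$ of nonsolving stages. Its rank is
$\rk\,I=\min(\{r_i:m<i<k\}\cup\{R\})$. It is a \emph{section} if $r_m<\rk\,I$.
\end{definition}

The \emph{word} of $I$ is $w(I)=a_m\,r_{m+1}\,a_{m+1}\cdots r_{k-1}\,a_{k-1}$.
Words are ordered lexicographically, with a proper initial segment counted as smaller.

\begin{lemma}\label{lem:adjacent}
If $I=[m,k)$ and $J=[k,l)$ are sections and $r_m\le r_k<\rk\,I$, then $w(J)<w(I)$.
\end{lemma}

\begin{proof}
We have $S^k\sqsubseteq S^m$ by Lemma \ref{lem:basic}.\ref{b2}. Apply
Lemma \ref{lem:basic}.\ref{b3} to the stages $k+i$ and $m+i$ for $i=0,1,\ldots$, as long as
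their indices agree. This shows that a first difference between the words can occur only at
an index, and that $w(J)$ has the smaller letter there.

It remains to exclude that $w(I)$ is an initial segment of $w(J)$, proper or not.
In that case $n=k+(k-1-m)$ lies in $J$, and the same argument gives
$(e_n,v_n)=(e_{k-1},v_{k-1})\in S^k$. Since $J$ is a section, $S^n\sqsubseteq S^k$.
Hence $|e_n|_{S^n}\le_Av_n$, contrary to Lemma \ref{lem:basic}.\ref{b1}.
\end{proof}

Let $\varphi$ be the Veblen function, with $\varphi_0(x)=\omega^x$. The iterates of
$\omega^x$ are $\theta_0=\mathrm{id}$ and
$\theta_\eta=\varphi_{\delta_1}\circ\cdots\circ\varphi_{\delta_j}$ for
$\eta=\omega^{\delta_1}+\cdots+\omega^{\delta_j}$ in Cantor normal form.
They are strictly increasing, and the values of $\theta_\eta$ are powers of $\omega$ if
$\eta>0$. Also $\theta_{\eta+\zeta}=\theta_\eta\circ\theta_\zeta$, because
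$\varphi_\delta\circ\varphi_{\delta'}=\varphi_{\delta'}$ for $\delta<\delta'$.
For $\xi\le\eta$ define $\eta-\xi$ by $\xi+(\eta-\xi)=\eta$.

For $\xi\le\rk\,I$, the \emph{$\xi$-pieces} of $I=[m,k)$ are obtained by cutting $I$ just
before each $i$ with $m<i<k$ and $r_i=\xi$. If $\xi<R$, each piece has rank above $\xi$.

\begin{definition}\label{df:o}
For $\xi\le r=\rk\,I$ define, by recursion on the length of $I$,
\[
o_\xi(I)=\begin{cases}
\theta_{R-\xi}(a_m)&\text{if }I=\{m\},\\
\theta_{r-\xi}\bigl(o_r(I_0)+\cdots+o_r(I_s)\bigr)&
\text{otherwise, where $I_0,\ldots,I_s$ are the $r$-pieces.}
\end{cases}
\]
\end{definition}

The order types of transfinite worms are computed by a similar splitting at the least letter,
cf.\ \cite{worms}. The ordinal $o_\xi(I)$ depends only on $\xi$, $R$ and $w(I)$, and has the
following properties.
\begin{itemize}
\item[(a)] $o_\xi(I)=\theta_{\eta-\xi}(o_\eta(I))$ for $\xi\le\eta\le\rk\,I$.
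\item[(b)] If $\xi<R$, then $o_\xi(I)$ is the sum of the $o_\xi(I_j)$ over the $\xi$-pieces
$I_j$ of $I$, and each summand is a power of $\omega$.
\item[(c)] $o_\xi(I)<\theta_{R-\xi}(\omega^\omega)$.
\end{itemize}
Here (a) and (b) are immediate from the definition; for $\xi<\rk\,I$ there is just one piece.
Property (c) follows by induction on the length of $I$, since $\theta_{R-r}(\omega^\omega)$ is
closed under addition for $r<R$.

\begin{lemma}\label{lem:compare}
Let $I$ be a series and $J$ a section with $w(J)<w(I)$. Then $o_\xi(J)<o_\xi(I)$ for all
$\xi\le\min(\rk\,I,\rk\,J)$.
\end{lemma}

\begin{proof}
We use induction on the sum of the lengths of $I$ and $J$. By (a) we may assume
$\xi=\min(\rk\,I,\rk\,J)$. If $\xi=R$, both are singletons and the claim is the hypothesis.

Otherwise let $I_0,\ldots,I_s$ and $J_0,\ldots,J_t$ be the $\xi$-pieces, so that $s+t>0$.
We have $w(I)=w(I_0)\,\xi\,w(I_1)\,\xi\cdots\xi\,w(I_s)$, and likewise for $J$.
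The separator $\xi$ is smaller than every rank in the words of the pieces. Hence
$w(J)<w(I)$ says that the list $(w(J_i))_{i\le t}$ lexicographically precedes the list
$(w(I_i))_{i\le s}$. If it is a proper initial segment, we are done by (b).

If not, there is a $j$ with $w(J_j)<w(I_j)$ and $w(J_i)=w(I_i)$ for all $i<j$.
The $J_i$ are sections, and Lemma \ref{lem:adjacent} applies to each neighbouring pair, so
\[
w(I_j)>w(J_j)>w(J_{j+1})>\cdots>w(J_t).
\]
As $s+t>0$, the induction hypothesis gives $o_\xi(J_i)<o_\xi(I_j)$ for $j\le i\le t$.
The sum of these $o_\xi(J_i)$ is still below $o_\xi(I_j)$, which is a power of $\omega$.
The summands before the $j$-th are the same for $I$ and $J$, so (b) gives the claim.
\end{proof}

\section{Exact bounds: a single descent}\label{sec:descent}

In this section T is any of the theories in Theorem \ref{th:main}. Of its H-process we use
only that it is primitive recursive, that it is constant from the first solution on, and that
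its stages have ranks $r_n<R$ with $r_0=0$. Series and sections are as in
Definition \ref{df:section}.

\subsection{Ordinal recursive functions}

We identify the ordinals below $|T|$ with their codes in the standard notation system.
The ordinal $|T|$ is an epsilon number, and sums, products and powers below it are computed
primitive recursively from Cantor normal forms. Following Tait \cite{Tait}, the
\emph{$|T|$-recursive} functions are generated by the schemata of primitive recursion together
with
\[
f(\vec y,x)=\begin{cases}
h(\vec y,x,f(\vec y,d(\vec y,x)))&\text{if }d(\vec y,x)<x,\\
g(\vec y,x)&\text{otherwise,}
\end{cases}
\]
where $<$ is the ordering of type $|T|$.

\begin{lemma}\label{lem:count}
Suppose $(\Cr,n)\mapsto\beta_n<|T|$ is primitive recursive, and $\beta_{n+1}<\beta_n$ whenever
$S^n$ is nonsolving. Then Theorem \ref{th:main} holds for {\rm T}.
\end{lemma}

\begin{proof}
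Put $x_n=\omega\cdot\beta_n+n$. Then $x_{n+1}<x_n$ if $S^n$ is nonsolving.
For an ordinal $x$ with finite part $n$, let $g(\Cr,x)=n$. Let $d(\Cr,x)=x_{n+1}$ if $S^n$ is
nonsolving, and $d(\Cr,x)=x$ otherwise. Let $h$ return its last argument.
The resulting function $f$ satisfies $f(\Cr,x_0)=H(\Cr)$. The solution is primitive recursive
in $\Cr$ and $H(\Cr)$.
\end{proof}

\subsection{The descent}

\begin{mlemma}\label{lem:main}
Let $\Delta$ be a limit ordinal, and let $\rho_0,\ldots,\rho_L<\Delta$ with $\rho_0$ least.
For $0<n\le L$ put
\[
n^-=\max\{m<n:\rho_m\le\rho_n\}.
\]
Let $\alpha_0,\ldots,\alpha_L$ be ordinals with $\alpha_n<\alpha_{n^-}$ for $n>0$. Define
\[
\gamma_0=0,\qquad
\gamma_n=\gamma_{n^-}+\Delta^{\alpha_{n^-}}\cdot\rho_n\quad(n>0),\qquad
\beta_n=\gamma_n+\Delta^{\alpha_n+1}.
\]
Then $\beta_0>\beta_1>\cdots>\beta_L>0$.
\end{mlemma}

\begin{proof}
Let $n<L$ and $m=(n+1)^-$. Since $\alpha_{n+1}+1\le\alpha_m$, we have
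\[
\beta_{n+1}\le\delta:=\gamma_m+\Delta^{\alpha_m}\cdot(\rho_{n+1}+1).
\]
If $m=n$, then $\delta<\gamma_n+\Delta^{\alpha_n}\cdot\Delta=\beta_n$.

Suppose $m<n$. Every $i$ with $m<i\le n$ has $\rho_i>\rho_{n+1}\ge\rho_m$, and hence
$i^-\ge m$. So the chain $n,n^-,n^{--},\ldots$ contains an $i$ with $i^-=m$. For this $i$,
\[
\delta\le\gamma_m+\Delta^{\alpha_m}\cdot\rho_i=\gamma_i\le\gamma_n<\beta_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:criterion}
Suppose we are given, primitive recursively in $\Cr$ and the stages concerned, a limit ordinal
$\Delta<|T|$, an ordinal $\rho_n<\Delta$ for each nonsolving stage $n$, and an ordinal
$o(I)<\Delta$ for each section $I$, such that:
\begin{itemize}
\item[{\rm(A)}] $\rho_m\le\rho_n$ iff $r_m\le r_n$;
\item[{\rm(B)}] $o([k,l))<o([m,k))$ for all nonsolving stages $m<k<l$ with
\[
r_m\le r_k<\rk\,[m,k)\quad\text{and}\quad r_k\le r_l<\rk\,[k,l).
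\]
\end{itemize}
Then Theorem \ref{th:main} holds for {\rm T}.
\end{proposition}

\begin{proof}
Let $n>0$ be a nonsolving stage. By (A) and the definition of $n^-$ we have
$r_{n^-}\le r_n<\rk\,[n^-,n)$, so $[n^-,n)$ is a section. Put
\[
\alpha_0=\Delta,\qquad\alpha_n=o([n^-,n)).
\]
Then $\alpha_n<\alpha_{n^-}$. This is clear if $n^-=0$, and otherwise it is (B) for the stages
$n^{--}<n^-<n$.

Define $\beta_n$ as in Main Lemma \ref{lem:main} if $S^n$ is nonsolving, and put $\beta_n=0$ if
$S^n$ is a solution. Only the stages up to $n$ enter this definition, so it is primitive
recursive. By the Main Lemma, $\beta_n\le\Delta^{\Delta+1}<|T|$, and $\beta_{n+1}<\beta_n$ for
nonsolving $S^n$. Now apply Lemma \ref{lem:count}.
\end{proof}

\section{Exact bounds: predicative cases}\label{sec:pred}

For PA and $(H)_\Lambda$ we have $|T|=\theta_\Lambda(\veps_0)$, which is $\veps_0$ for PA.
Take
\[
\rho_n=r_n,\qquad o(I)=o_0(I),\qquad\Delta=\theta_R(\omega^\omega)+R+\omega .
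\]
These are primitive recursive, and $\rho_n,o(I)<\Delta$ by (c). Condition (A) is trivial, and
(B) follows from Lemmas \ref{lem:adjacent} and \ref{lem:compare}.

It remains to check that $\Delta<|T|$. Write $R=\Lambda+k$ with $k<\omega$. Then
\[
\theta_R(\omega^\omega)=\theta_\Lambda(\theta_k(\omega^\omega))<\theta_\Lambda(\veps_0).
\]
Each $\varphi_\delta$ maps epsilon numbers to epsilon numbers, so $|T|$ is one.
If $\Lambda>0$ has leading exponent $\delta$, then $|T|>\varphi_\delta(0)\ge\delta$, whence
$|T|>\omega^{\delta+1}>\Lambda$. Thus all three summands of $\Delta$ are below $|T|$, and
Proposition \ref{prp:criterion} proves Theorem \ref{th:main} for these theories.

\section{Exact bounds: impredicative cases}\label{sec:imp}

Let T be $\Phi$-FIX for $\Phi=\Pi^0_1,\ [\Pi^0_1,\Pi^0_1]$ or $\Pi^0_2$.
Ranks are now ordinal diagrams below $R=\pi+n(\Cr)$, where $n(\Cr)<\omega$ and $\pi\ge\Omega$
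is the diagram for the closure ordinal. Put $\omega_0(x)=x$ and
$\omega_{k+1}(x)=\omega^{\omega_k(x)}$. The ordinal $|T|=d_\Omega\veps_{\pi+1}$ is the supremum
of the increasing sequence $d_\Omega\omega_k(\pi+1)$.

The primitive recursive H-processes for these theories, and the ordinals of their sections,
are constructed in \cite{id,idea,Mahlo,pi2}. We do not repeat the constructions.
We use two facts about them, which are also inputs to Arai's proof, and we quote them following
the account in \cite[Section 4]{exact}. There is a tower $\mu=\omega_k(\pi+1)$, with $k$ read
off from $\Cr$, such that:
\begin{itemize}
\item[(F1)] Every subdiagram $d^q_\sigma\alpha$ of a rank $r_n$ has $\alpha<\mu$.
\item[(F2)] Every section $I$ has a primitive recursively computed diagram $o(I)<d_\Omega\mu$,
and these diagrams satisfy (B).
\end{itemize}
Fact (F2) is the descent of consecutive sections on which the termination proofs rest; cf.\
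Theorems 10.8 and 11.7 of \cite{id}. Its extension to $p$-series in \cite{exact} is not needed.

We also use two of the defining rules for diagrams; see \cite{odMahlo},
\cite[Section 2]{wf} and \cite[Section 8.1.1]{sneak}.
\begin{itemize}
\item[(D1)] If $\alpha<\eta$ for every subdiagram $d^q_\sigma\alpha$ of $\eta$, then
$d_\Omega\eta$ is a diagram. It is an epsilon number below $\Omega$.
\item[(D2)] For diagrams $d_\Omega\eta$ and $d_\Omega\zeta$, we have
$d_\Omega\eta<d_\Omega\zeta$ if $\eta<\zeta$ and every member of $K_\Omega\eta$ is below
$d_\Omega\zeta$. Here $K_\Omega\eta$ is a set of subdiagrams of $\eta$ of the form
$d_\Omega\alpha$.
\end{itemize}

All that Proposition \ref{prp:criterion} still requires is a copy of the ranks below $|T|$.
Arai collapses his whole sum by $d_\Omega$; it is enough to collapse the ranks.
Call $\eta$ \emph{small} if $\alpha<\mu$ for every subdiagram $d^q_\sigma\alpha$ of $\eta$.

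\begin{lemma}\label{lem:collapse}
Let $d_\Omega\eta$ and $d_\Omega\zeta$ be diagrams. If $\eta$ is small, $\eta<\zeta$ and
$\mu\le\zeta$, then $d_\Omega\eta<d_\Omega\zeta$.
\end{lemma}

\begin{proof}
We use induction on the length of $\eta$. If $d_\Omega\alpha\in K_\Omega\eta$, then $\alpha$ is
small and shorter than $\eta$, and $\alpha<\mu\le\zeta$. So $d_\Omega\alpha<d_\Omega\zeta$ by
the induction hypothesis, and (D2) applies.
\end{proof}

Now take $o(I)$ from (F2), and put
\[
\rho_n=d_\Omega(\mu+r_n),\qquad\Delta=d_\Omega(\omega^\mu)<|T|.
\]
The towers $\mu$ and $\omega^\mu$ contain no symbol $d$. By (F1), $\mu+r_n$ is therefore small,
and $\rho_n$ and $\Delta$ are diagrams by (D1).
Since $\mu\le\mu+r_n<\omega^\mu$, Lemma \ref{lem:collapse} shows that $r_m<r_n$ implies
$\rho_m<\rho_n$, which gives (A). It also shows that $\rho_n<\Delta$ and
$o(I)<d_\Omega\mu<\Delta$. Condition (B) holds by (F2).
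So Proposition \ref{prp:criterion} applies, and the proof of Theorem \ref{th:main} is complete.

\begin{thebibliography}{99}

\bibitem{Ack}
W. Ackermann, Zur Widerspruchsfreiheit der Zahlentheorie,
Math. Ann. 117 (1940), 162--194.

\bibitem{odMahlo}
T. Arai, Ordinal diagrams for recursively Mahlo universes,
Arch. Math. Logic 39 (2000), 353--391.

\bibitem{jh}
T. Arai, Epsilon substitution method for theories of jump hierarchies,
Arch. Math. Logic 41 (2002), 123--153.

\bibitem{id}
T. Arai, Epsilon substitution method for $ID_1(\Pi^0_1\lor\Sigma^0_1)$,
Ann. Pure Appl. Logic 121 (2003), 163--208.

\bibitem{Mahlo}
T. Arai, Epsilon substitution method for $[\Pi^0_1,\Pi^0_1]$-FIX,
Arch. Math. Logic 44 (2005), 1009--1043.

\bibitem{idea}
T. Arai, Ideas in the epsilon substitution method for $\Pi^0_1$-FIX,
Ann. Pure Appl. Logic 136 (2005), 3--21.

\bibitem{pi2}
T. Arai, Epsilon substitution method for $\Pi^0_2$-FIX,
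J. Symb. Logic 71 (2006), 1155--1188.

\bibitem{exact}
T. Arai, Exact bounds on epsilon processes,
Arch. Math. Logic 50 (2011), 445--458. Section numbers refer to arXiv:1005.2003.

\bibitem{wf}
T. Arai, Wellfoundedness proofs by means of non-monotonic inductive definitions II:
first order operators, arXiv:1005.2007.

\bibitem{sneak}
T. Arai, A sneak preview of proof theory of ordinals, arXiv:1102.0596.

\bibitem{Avigad}
J. Avigad, Update procedures and the 1-consistency of arithmetic,
Math. Log. Quart. 48 (2002), 3--13.

\bibitem{worms}
D. Fern\'andez-Duque and J. J. Joosten, Well-orders in the transfinite Japaridze algebra,
arXiv:1212.3468.

\bibitem{Moser}
G. Moser, Ackermann's substitution method (remixed),
Ann. Pure Appl. Logic 142 (2006), 1--18.

\bibitem{nested}
W. W. Tait, Nested recursion, Math. Ann. 143 (1961), 236--250.

\bibitem{Tait}
W. W. Tait, Functionals defined by transfinite recursion,
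J. Symb. Logic 30 (1965), 155--174.

\bibitem{TaitSub}
W. W. Tait, The substitution method, J. Symb. Logic 30 (1965), 175--192.

\bibitem{Towsner}
H. Towsner, Priority arguments and epsilon substitutions, arXiv:0812.3434.

\end{thebibliography}

\end{document}
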